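\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\modal}{{\bigcirc}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\pr}{\mathsf{pr}_1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fact}{\mathsf{fact}}
\newcommand{\total}{\mathsf{total}}
\newcommand{\Refl}{\mathsf{Refl}}
\newcommand{\isconn}{\mathsf{isConn}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\defeq}{\vcentcolon\equiv}

\title{Four notions of modality, without diagonal fillers}
\author{Claude}
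\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A modality in homotopy type theory can be presented by an induction
principle, a dependent universal property, a $\Sigma$-closed reflective
subuniverse, or a stable orthogonal factorization system. Rijke, Shulman
and Spitters proved that these four presentations are equivalent and that
each is determined by its modal types. We give a short, self-contained
proof of their theorem. It works with whole types of factorizations, and
thereby avoids diagonal fillers and calculations with coherences between
homotopies.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $n$-truncation of homotopy type theory can be described in several
ways. It has an induction principle; it reflects the universe onto the
$n$-types; and it factors every function uniquely as an $n$-connected map
followed by an $n$-truncated one. A \emph{modality} (always idempotent and
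monadic in this paper) is an operation on types with the same features.
Double negation is another example, as are the operations that describe
subtoposes in the internal language of a higher topos.

Much of the usefulness of modalities comes from the freedom to pass between
these descriptions. That freedom rests on the main structural theorem of
Rijke, Shulman and Spitters~\cite[\S1]{RSS20}, which builds
on~\cite[\S\S7.6--7.7]{Uni13}: four definitions of modality are equivalent,
and each structure is determined by its modal types. Their development
reappears in~\cite[\S5.6]{Rij19}, and much of it is formalized in the
library of~\cite{BGL17}. Our purpose is to simplify the proof, keeping the
definitions and the conclusion unchanged.

Most of the work in the existing proof concerns factorization systems.
These are defined by requiring each map to have a contractible type of
factorizations. To extract a modality, one first shows that squares have
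unique diagonal fillers, by a long calculation with a $\Sigma$-type whose
last component is an equation between composites of
homotopies~\cite[Lemma~1.44]{RSS20}. Hart and Favonia follow the same
calculation in their extension to wild categories~\cite[\S3.3]{HF24}.
Further arguments about fillers then show that the two classes determine
each other, that the right class is stable under pullback, and that lifting
problems decompose over fibers.

We need none of these steps. Unique factorization says that composition is
an equivalence
\[
  \sum_{I:\UU}\cL(A,I)\times\cR(I,Y)\;\simeq\;(A\to Y).
\]
Comparing this equivalence for a type $Y$ and for the total space of a
family over $Y$ shows that sections of the family extend uniquely along
left maps, provided its projection is a right map
(Lemma~\ref{lem:orthogonal}). After that we only have to observe that two
factorization systems, one contained classwise in the other, are equal. In
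the opposite direction, we obtain existence and uniqueness of
factorizations together from the formula
\[
  \fact(f)\;\simeq\;\prod_{b:B}\Refl_\cM(\fib_f(b)),
\]
where $\Refl_\cM(X)$ is the type of reflections of $X$ into the modal
types. The uniqueness of reflections also replaces three separate arguments
that a structure is determined by its modal types. The two proofs
correspond as follows.
\begin{center}
\small
\begin{tabular}{lll}
Step & In \cite{RSS20} & Here\\\midrule
Uniqueness of the first three structures & 1.12, 1.15, 1.17, 1.18
  & \ref{lem:unique}, \ref{cor:determined}\\
Constructing the factorization system & 1.24, 1.32--1.34
  & \ref{lem:connected}, \ref{thm:rsu-to-fs}\\
Orthogonality & 1.44 & \ref{lem:orthogonal}\\
Recovering the modality and both classes & 1.46--1.49, 1.52--1.54
  & \ref{thm:fs-to-higher}, \ref{thm:fs-determined}
\end{tabular}
\end{center}

Several ingredients have earlier sources. For $\infty$-categories, Barkan
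and Steinebrunner characterize factorization systems by the invertibility
of the composition map on spaces of arrows~\cite[Proposition~A.0.4]{BS22}
(restated in~\cite[\S2]{Jur25}; compare~\cite[Proposition~5.2.8.17]{Lur09}).
Lemma~\ref{lem:orthogonal} is a version of their criterion for type
families, and we claim no priority for the idea behind it. Orthogonality is
expressed by restriction of sections in~\cite[\S2.4]{RSS20}, and
Christensen and Rijke observe that a map orthogonal to all the units has
modal fibers~\cite[\S2]{CR22}. The cycle of implications is that
of~\cite{RSS20}, as is the idea of factoring a map one fiber at a time. Our
lemmas on local types, reflections and connected maps are streamlined forms
of arguments found there and in~\cite[Chapter~7]{Uni13}. Our contribution
is the shorter route through these ideas. None of the results on modalities
or factorization systems just mentioned is assumed below.

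We work in the type theory of~\cite{Uni13}, with function extensionality
and a univalent universe $\UU$. No higher inductive types are needed. A
\emph{subuniverse} is a predicate $\cM:\UU\to\Prop$; subuniverses form a
set, and we put $\UU_\cM\defeq\sum_{X:\UU}\cM(X)$. We usually omit proofs
of mere propositions from tuples. Besides elementary properties of
equivalences and contractible types, we use the following standard facts.
\begin{itemize}
\item[(F1)] Let $u:S\to T$ be an equivalence and $v_s:E(s)\to F(u(s))$ a
family of maps. The map $(s,x)\mapsto(u(s),v_s(x))$ on total spaces is an
equivalence if and only if every $v_s$ is. When $u$ is the identity, this
map is written $\total(v)$, and its fiber over $(s,y)$ is equivalent to
$\fib_{v_s}(y)$. See~\cite[Theorems~4.7.6 and~4.7.7]{Uni13}; the case of
general $u$ follows by reindexing a sum.
\item[(F2)] Sending $Q:B\to\UU$ to the projection
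$\pr:\sum_{b:B}Q(b)\to B$ is an equivalence
$(B\to\UU)\simeq\sum_{I:\UU}(I\to B)$, whose inverse takes
fibers~\cite[Theorem~4.8.3]{Uni13}. So any map may be assumed to be a
projection.
\item[(F3)] Sending $(m,s)$ to
$\langle m,s\rangle\defeq\lambda i.\,(m(i),s(i))$ is an
equivalence~\cite[Theorem~2.15.7]{Uni13}
\[
  \sum_{m:\prod_{i:I}Y(i)}\ \prod_{i:I}P(i,m(i))
  \;\simeq\;\prod_{i:I}\ \sum_{y:Y(i)}P(i,y).
\]
\item[(F4)] The fiber of $g\circ f$ over $z$ is equivalent to
$\sum_{w:\fib_g(z)}\fib_f(\pr(w))$, and the fiber over $b$ of a pullback of
$f$ along $k$ is equivalent to $\fib_f(k(b))$
\cite[Exercise~4.4 and Lemma~7.6.8]{Uni13}.
\end{itemize}

\section{Four notions of modality}

We begin with the four definitions of~\cite{RSS20}. The first three involve
an \textbf{operator with units}: a function $\modal:\UU\to\UU$ and maps
$\eta_A:A\to\modal A$ for all $A:\UU$. For any $f:A\to B$ and $P:B\to\UU$,
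we denote restriction along $f$ by
\[
  f^*:\Big(\prod_{b:B}P(b)\Big)\to\prod_{a:A}P(f(a)),
  \qquad f^*(s)\defeq s\circ f.
\]

\begin{defn}\label{def:higher}
An operator with units is made into a \textbf{higher modality} by giving,
for all $A:\UU$ and $P:\modal A\to\UU$,
\begin{enumerate}
\item a map
$\ind:\big(\prod_{a:A}\modal P(\eta_A(a))\big)\to
\prod_{z:\modal A}\modal P(z)$,
\item identifications $\comp(t,a):\ind(t)(\eta_A(a))=t(a)$ for all $t$ and
$a$,
\end{enumerate}
together with, for all $A:\UU$ and $x,y:\modal A$,
\begin{enumerate}
\setcounter{enumi}{2}
\item a proof that $\eta_{(x=y)}$ is an equivalence.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:ue}
An operator with units is a \textbf{uniquely eliminating modality} if, for
all $A:\UU$ and $P:\modal A\to\UU$, restriction is an equivalence
\[
  \eta_A^*:\Big(\prod_{z:\modal A}\modal P(z)\Big)\to
  \prod_{a:A}\modal P(\eta_A(a)).
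\]
\end{defn}

In both of these cases, $X$ is called \textbf{modal} when $\eta_X$ is an
equivalence.

\begin{defn}\label{def:rsu}
A \textbf{reflective subuniverse} is a subuniverse $\cM$, whose members are
called \textbf{modal}, with an operator with units such that each
$\modal A$ is modal and $\eta_A^*:(\modal A\to X)\to(A\to X)$ is an
equivalence for all $A$ and all modal $X$. It is \textbf{$\Sigma$-closed}
if every sum of modal types indexed by a modal type is modal.
\end{defn}

Relative to a reflective subuniverse, a type $C$ is \textbf{connected} if
$\modal C$ is contractible. A map is called connected, or modal, when all
its fibers are so.

\begin{defn}\label{def:fs}
Let $\cL$ and $\cR$ be classes of maps in $\UU$, given by $\Prop$-valued
predicates, and write $\cL(A,B)$ and $\cR(A,B)$ for the corresponding
subtypes of $A\to B$. They form an \textbf{orthogonal factorization system}
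if each contains the identities and is closed under composition, and for
every $f:A\to B$ the type
\[
  \fact(f)\defeq\sum_{I:\UU}\ \sum_{l:\cL(A,I)}\ \sum_{r:\cR(I,B)}
  (f=r\circ l)
\]
is contractible. The system is \textbf{stable} if every pullback of a map
in $\cL$ is in $\cL$. A type $X$ is \textbf{modal} if $X\to\unit$ is in
$\cR$.
\end{defn}

\begin{thm}[Rijke--Shulman--Spitters]\label{thm:main}
The types of higher modalities, of uniquely eliminating modalities, of
$\Sigma$-closed reflective subuniverses, and of stable orthogonal
factorization systems each embed in $\UU\to\Prop$ by passage to modal
types. These four embeddings have the same image. In particular, the four
types are sets, and are equivalent by maps that preserve the modal types.

Corresponding structures of the first three kinds have the same operator
and units. The corresponding factorization system consists of the connected
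maps and the modal maps.
\end{thm}

\subsection*{Summary}
After some preliminaries, we construct four maps that preserve modal types:
\[
\begin{tikzcd}[column sep=huge,row sep=large]
\text{higher modality}
  \ar[r,"\text{Theorem~\ref{thm:higher-to-ue}}"]
& \text{uniquely eliminating modality}
  \ar[d,"\text{Theorem~\ref{thm:ue-to-rsu}}"]\\
\text{stable factorization system}
  \ar[u,"\text{Theorem~\ref{thm:fs-to-higher}}"]
& \text{$\Sigma$-closed reflective subuniverse}
  \ar[l,"\text{Theorem~\ref{thm:rsu-to-fs}}"]
\end{tikzcd}
\]
Along the way we show that two structures of the same kind with the same
modal types are equal (Lemma~\ref{lem:unique},
Corollary~\ref{cor:determined} and Theorem~\ref{thm:fs-determined}).

\subsection{Local types and reflections}

Let $f:A\to B$. A type $X$ is \textbf{$f$-local} if
$f^*:(B\to X)\to(A\to X)$ is an equivalence. For a family $P:Y\to\UU$, we
write $f\perp P$ if
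\[
  f^*:\Big(\prod_{b:B}P(g(b))\Big)\to\prod_{a:A}P(g(f(a)))
\]
is an equivalence for every $g:B\to Y$. Taking $g$ to be constant, we see
that $f\perp P$ implies that every $P(y)$ is $f$-local.

\begin{lemma}\label{lem:local}
Let $f:A\to B$.
\begin{enumerate}
\item If $A$ and $B$ are $f$-local, then $f$ is an equivalence.
\item If $Y$ is $f$-local and $P:Y\to\UU$, then $\sum_{y:Y}P(y)$ is
$f$-local if and only if $f\perp P$.
\item The identity types of an $f$-local type are $f$-local.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Locality of $A$ gives $h:B\to A$ with $h\circ f=\id_A$. Then
$f\circ h$ and $\id_B$ agree after restriction along $f$, so they are equal
by locality of $B$.

(ii) Under (F3), restriction of maps into $\sum_{y:Y}P(y)$ becomes
$(g,s)\mapsto(g\circ f,s\circ f)$. Since $g\mapsto g\circ f$ is an
equivalence, (F1) applies.

(iii) Let $Y$ be $f$-local and $x:Y$. The family $P(y)\defeq(x=y)$ has a
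contractible, hence $f$-local, total space. So $f\perp P$ by (ii), and each
$P(y)$ is $f$-local.
\end{proof}

Given a subuniverse $\cM$, call $f$ an \textbf{$\cM$-equivalence} if every
type in $\cM$ is $f$-local. These maps satisfy 2-out-of-3, because
equivalences do. By Lemma~\ref{lem:local}(i), an $\cM$-equivalence between
types in $\cM$ is an equivalence. A \textbf{reflection} of $A$ is a type
$Q:\UU_\cM$ with an $\cM$-equivalence $A\to Q$, and $\Refl_\cM(A)$ denotes
the type of reflections of $A$.

\begin{lemma}\label{lem:unique}
Each $\Refl_\cM(A)$ is a mere proposition. Hence two reflective
subuniverses with the same modal types are equal, and likewise for
$\Sigma$-closed ones.
\end{lemma}

\begin{proof}
Let $(Q,g)$ and $(Q',g')$ be reflections. As $Q'$ is $g$-local, there is
$h:Q\to Q'$ with $h\circ g=g'$. By 2-out-of-3, $h$ is an $\cM$-equivalence,
and therefore an equivalence. Univalence now gives $(Q,g)=(Q',g')$.

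By (F3), the data making $\cM$ a reflective subuniverse amount to an
element of the mere proposition $\prod_{A:\UU}\Refl_\cM(A)$. Being
$\Sigma$-closed is also a mere proposition.
\end{proof}

\begin{lemma}\label{lem:modal}
In a reflective subuniverse, the following conditions on $X$ are
equivalent: $X$ is modal; $X$ is $\eta_X$-local; $\eta_X$ is an
equivalence. Moreover, $\unit$ is modal, and so are the identity types of
any modal type.
\end{lemma}

\begin{proof}
The first condition implies the second by definition. The second implies
the third by Lemma~\ref{lem:local}(i), since $\modal X$ is $\eta_X$-local.
The third implies the first by univalence. Now $\unit$ is local for every
map, so it is modal. If $X$ is modal and $E$ is one of its identity types,
then $X$ is $\eta_E$-local. By Lemma~\ref{lem:local}(iii) so is $E$, which
is therefore modal.
\end{proof}

\subsection{Higher modalities}

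The condition on identity types is what makes the induction principle
unique.

\begin{thm}\label{thm:higher-to-ue}
The operator with units of a higher modality is uniquely eliminating.
Moreover, the type of higher modality structures on a given operator with
units is a mere proposition.
\end{thm}

\begin{proof}
By $\comp$, the map $\ind$ is a section of $\eta_A^*$. Given
$s:\prod_{z:\modal A}\modal P(z)$, put
\[
  T(z)\defeq\big(\ind(s\circ\eta_A)(z)=s(z)\big).
\]
Each $T(\eta_A(a))$ has an element by $\comp$, and hence so does
$\modal T(\eta_A(a))$. Induction gives an element of every $\modal T(z)$,
and $\eta_{T(z)}$ is invertible by Definition~\ref{def:higher}(iii). Thus
$\ind$ is also a retraction of $\eta_A^*$.

For the second claim we may assume that a structure exists, so that these
maps $\eta_A^*$ are equivalences. By function extensionality and (F3), the
data (i) and (ii) are a choice of an element in each of their fibers, and
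so form a contractible type. Condition (iii) is a mere proposition.
\end{proof}

\subsection{Uniquely eliminating modalities}

The next implication follows directly from Lemma~\ref{lem:local}.

\begin{thm}\label{thm:ue-to-rsu}
The modal types of a uniquely eliminating modality form a $\Sigma$-closed
reflective subuniverse, with the same operator and units.
\end{thm}

\begin{proof}
Constant families show that every $\modal X$ is local for every unit. By
Lemma~\ref{lem:local}(i), any type $X$ that is $\eta_X$-local is therefore
modal. In particular, each $\modal A$ is modal.

A family $P$ of modal types is equal to $\modal\circ P$ by univalence.
Hence every modal type is $\eta_A$-local, and $\eta_A\perp P$ for every
family $P$ of modal types. The first statement gives a reflective
subuniverse. If $Y$ is modal and $P:Y\to\UU$ has modal values, the two
statements and Lemma~\ref{lem:local}(ii) show that
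$S\defeq\sum_{y:Y}P(y)$ is $\eta_S$-local, and thus modal.
\end{proof}

\begin{corollary}\label{cor:determined}
Two uniquely eliminating modalities, or two higher modalities, with the
same modal types are equal.
\end{corollary}

\begin{proof}
Their operators with units are equal by Theorems~\ref{thm:higher-to-ue}
and~\ref{thm:ue-to-rsu} and Lemma~\ref{lem:unique}. The remaining data form
a mere proposition, by definition in the first case and by
Theorem~\ref{thm:higher-to-ue} in the second.
\end{proof}

\subsection{$\Sigma$-closed reflective subuniverses}

One lemma about connected maps suffices to construct the factorization
system.

\begin{lemma}\label{lem:connected}
Let $\cM$ be a reflective subuniverse and $f:A\to B$.
\begin{enumerate}
\item If $f$ is connected, then $f^*$ is an equivalence for every family
$P:B\to\UU_\cM$. In particular, $f$ is an $\cM$-equivalence.
\item If $\cM$ is $\Sigma$-closed, $B$ is modal and $f$ is an
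$\cM$-equivalence, then $f$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), take $f$ to be the projection of a family $F$, and factor it as
\[
  \sum_{b:B}F(b)\xrightarrow{\ l\defeq\total(\eta)\ }
  \sum_{b:B}\modal F(b)\xrightarrow{\ r\defeq\pr\ }B.
\]
Then $f$ is connected if and only if $r$ is an equivalence. For
$P:B\to\UU_\cM$, currying identifies the map $l^*$ on sections of
$P\circ r$ with the product of the equivalences
\[
  \eta_{F(b)}^*:(\modal F(b)\to P(b))\to(F(b)\to P(b)).
\]
So $l^*$ is an equivalence, and (i) follows from $f^*=l^*\circ r^*$.

Taking $P$ constant shows that $l$ is always an $\cM$-equivalence. Under
the hypotheses of (ii), $r$ is then an $\cM$-equivalence by 2-out-of-3. Its
codomain is modal, and so is its domain by $\Sigma$-closure. Hence $r$ is
an equivalence.
\end{proof}

\begin{thm}\label{thm:rsu-to-fs}
For a $\Sigma$-closed reflective subuniverse $\cM$, the connected maps and
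the modal maps form a stable orthogonal factorization system whose modal
types are $\cM$.
\end{thm}

\begin{proof}
The type $\unit$ is modal, and hence connected, by Lemma~\ref{lem:modal}.
So both classes contain the identities. The map $X\to\unit$ is modal
exactly when $X$ is. By (F4), both classes are stable under pullback, and
modal maps compose because $\cM$ is $\Sigma$-closed.

To compose connected maps, it suffices by (F4) to show that
$\sum_{c:C}D(c)$ is connected when $C$ and all $D(c)$ are. The two maps
$\sum_{c:C}D(c)\to C\to\unit$ are connected, hence $\cM$-equivalences by
Lemma~\ref{lem:connected}(i). Their composite is then connected by
Lemma~\ref{lem:connected}(ii), as required.

It remains to compute $\fact(f)$, where we may take $f$ to be the
projection of a family $F:B\to\UU$. By (F2), a type $I$ with a modal map
$r:I\to B$ amounts to a family $Q:B\to\UU_\cM$, with $r$ its projection. By
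(F3), a map $l$ into $\sum_{b:B}Q(b)$ with a path $f=\pr\circ l$ amounts to
a map $m$ into $B$, a path $f=m$, and a section of $Q\circ m$. Contracting
the first two of these and currying the third leaves a family of maps
$g_b:F(b)\to Q(b)$, with $l=\total(g)$. By (F1), $l$ is connected if and
only if every $g_b$ is. Writing $\isconn$ for connectedness of a map, we
obtain
\begin{align*}
\fact(f)
&\simeq\sum_{Q:B\to\UU_\cM}\ \sum_{g:\prod_{b:B}(F(b)\to Q(b))}\
   \prod_{b:B}\isconn(g_b)\\
&\simeq\prod_{b:B}\ \sum_{Q:\UU_\cM}\ \sum_{g:F(b)\to Q}\isconn(g)
   &&\text{by (F3)}\\
&\simeq\prod_{b:B}\Refl_\cM(F(b))
   &&\text{by Lemma~\ref{lem:connected}.}
\end{align*}
Each factor is inhabited, and is a mere proposition by
Lemma~\ref{lem:unique}. Thus $\fact(f)$ is contractible.
\end{proof}

\subsection{Stable orthogonal factorization systems}

Fix an orthogonal factorization system $(\cL,\cR)$, not yet assumed stable.
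For any types $A$ and $Y$, the composition map
\[
  c_{A,Y}:\Big(\sum_{I:\UU}\cL(A,I)\times\cR(I,Y)\Big)\to(A\to Y),
  \qquad (I,e,m)\mapsto m\circ e,
\]
is an equivalence, since its fiber over $f$ is $\fact(f)$ up to reversing a
path. The following lemma takes the place of the theory of diagonal
fillers.

\begin{lemma}\label{lem:orthogonal}
Let $P:Y\to\UU$ be a family whose projection is in $\cR$. Then $l\perp P$
for every $l$ in $\cL$.
\end{lemma}

\begin{proof}
Put $X\defeq\sum_{y:Y}P(y)$. For $m:\cR(I,Y)$, let $S(m)$ be the type of
those sections $s:\prod_{i:I}P(m(i))$ for which
$\langle m,s\rangle:I\to X$ is in $\cR$. If $\langle m,s\rangle$ is in
$\cR$, then $m\equiv\pr\circ\langle m,s\rangle$ is automatically in $\cR$.
Therefore (F3) restricts to an equivalence
\begin{equation}\label{eq:sections}
  \sum_{m:\cR(I,Y)}S(m)\;\simeq\;\cR(I,X).
\end{equation}

We claim that, for all $e:\cL(A,I)$ and $m:\cR(I,Y)$, the map
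\[
  \rho_{e,m}:S(m)\to\prod_{a:A}P(m(e(a))),\qquad s\mapsto s\circ e,
\]
is an equivalence. As $(I,e,m)$ varies, these maps form a family over the
equivalence $c_{A,Y}$. The induced map of total spaces is the top row of
the square
\[
\begin{tikzcd}[column sep=large]
\sum_{(I,e,m)}S(m)\ar[r]\ar[d,"\simeq"']
& \sum_{g:A\to Y}\prod_{a:A}P(g(a))\ar[d,"\simeq"]\\
\sum_{I:\UU}\cL(A,I)\times\cR(I,X)\ar[r,"{c_{A,X}}"']
& (A\to X),
\end{tikzcd}
\]
whose left side comes from~\eqref{eq:sections} and whose right side is
(F3). Both composites send $(I,e,m,s)$ to
$\lambda a.\,(m(e(a)),s(e(a)))$. Since $c_{A,X}$ is an equivalence, so is
the top row, and the claim follows from (F1).

Now let $l:\cL(A,B)$ and $g:B\to Y$. Factoring $g$, we may assume by path
induction that $g\equiv m\circ e$ with $e:\cL(B,I)$ and $m:\cR(I,Y)$. The
composite
\[
  S(m)\xrightarrow{\ \rho_{e,m}\ }\prod_{b:B}P(g(b))
  \xrightarrow{\ l^*\ }\prod_{a:A}P(g(l(a)))
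\]
is $\rho_{e\circ l,m}$, and $e\circ l$ is in $\cL$. By the claim, both the
first map and the composite are equivalences. Hence so is $l^*$.
\end{proof}

For each type $A$, define $\modal A$ and $\eta_A$ by the
$(\cL,\cR)$-factorization $A\xrightarrow{\eta_A}\modal A\to\unit$.

\begin{thm}\label{thm:fs-to-higher}
This operator with units makes the modal types of $(\cL,\cR)$ a reflective
subuniverse, for which every map in $\cR$ is modal. If the system is
stable, then every map in $\cL$ is connected, and $(\modal,\eta)$ is a
higher modality with the same modal types.
\end{thm}

\begin{proof}
By (F2) and Lemma~\ref{lem:orthogonal}, every fiber of a map in $\cR$ is
local for every map in $\cL$, and in particular for every unit. This
applies to a modal type $X$, as the fiber of $X\to\unit$. Since $\modal A$
is modal by construction, we have a reflective subuniverse. Any fiber $F$
of a map in $\cR$ is $\eta_F$-local, and so is modal by
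Lemma~\ref{lem:modal}.

Suppose the system is stable, and let $C$ be a fiber of a map in $\cL$.
Then $C\to\unit$ is a pullback of that map, so $C\to\unit\to\unit$ is an
$(\cL,\cR)$-factorization. By uniqueness, $\modal C$ is contractible. Thus
all maps in $\cL$, including the units, are connected.
Lemma~\ref{lem:connected}(i), applied to $\eta_A$ and the family
$\modal\circ P$, now provides $\ind$ and $\comp$. Finally,
Lemma~\ref{lem:modal} gives Definition~\ref{def:higher}(iii), and shows
that the modal types are those with invertible unit.
\end{proof}

\begin{thm}\label{thm:fs-determined}
In a stable orthogonal factorization system, $\cL$ is the class of
connected maps and $\cR$ is the class of modal maps. Hence two such systems
with the same modal types are equal.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:fs-to-higher}, \ref{thm:higher-to-ue}
and~\ref{thm:ue-to-rsu}, the modal types form a $\Sigma$-closed reflective
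subuniverse. Let $(\cL',\cR')$ be its factorization system from
Theorem~\ref{thm:rsu-to-fs}. Theorem~\ref{thm:fs-to-higher} gives
$\cL\subseteq\cL'$ and $\cR\subseteq\cR'$, so the
$(\cL,\cR)$-factorization $(I,l,r)$ of any $f:A\to B$ is also its unique
$(\cL',\cR')$-factorization. If $f$ is in $\cL'$, this factorization equals
$(B,f,\id_B)$, so $f$ is in $\cL$ because $l$ is. If $f$ is in $\cR'$, it
equals $(A,\id_A,f)$, so $f$ is in $\cR$ because $r$ is. Thus
$(\cL,\cR)=(\cL',\cR')$.

By Lemma~\ref{lem:unique}, the pair $(\cL',\cR')$ depends only on the modal
types, and the axioms of a stable orthogonal factorization system are mere
propositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\cM:\UU\to\Prop$, and consider for each of the four notions the type
of structures whose modal types are $\cM$. Since $\UU\to\Prop$ is a set,
Lemma~\ref{lem:unique}, Corollary~\ref{cor:determined} and
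Theorem~\ref{thm:fs-determined} show that these four types are mere
propositions. This gives the four embeddings.
Theorems~\ref{thm:higher-to-ue}, \ref{thm:ue-to-rsu}, \ref{thm:rsu-to-fs}
and~\ref{thm:fs-to-higher} give a cycle of implications between the
propositions, so they are equivalent. Summing over $\cM$ yields the
equivalences of the four types of structures. The last two assertions of
the theorem hold by the constructions in Theorems~\ref{thm:higher-to-ue},
\ref{thm:ue-to-rsu} and~\ref{thm:rsu-to-fs}.
\end{proof}

\section{Conclusion and outlook}

The coherence data in a diagonal filler are still present in this proof, in
the fibers of the maps $l^*$. We never have to write them down, because we
show that $l^*$ is an equivalence by (F1) and 2-out-of-3, using only
diagrams that commute by evaluation.

The proof also isolates the role of stability. It is used once, in
Theorem~\ref{thm:fs-to-higher}, and only for pullbacks along points. So the
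argument for Theorem~\ref{thm:fs-determined} shows as well that an
orthogonal factorization system is stable as soon as $C\to\unit$ is a left
map for every fiber $C$ of a left map.

We have not checked the proof in a proof assistant. Since it relies on
little beyond (F1)--(F4), we expect that it could shorten formal
developments of the theorem too.

\end{document}
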